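# Bistable fronts for Riesz–Feller diffusion: a short proof by a first-moment estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Achleitner and Kuehn on the existence, uniqueness and global exponential stability of bistable traveling waves for Riesz–Feller diffusion of order $1<\alpha\le2$. We regard one monotone solution as a distribution function and bound its mean deviation by a differential inequality. One contraction estimate then gives all three assertions. The wave is the limit of a Cauchy sequence. No nondegeneracy is needed at the unstable zero, and the only results quoted are textbook facts about stable laws.

## 1. The theorem and what is new

Consider
$$
\partial_tu=Lu+f(u),\qquad x\in\mathbb R,\ t>0. \tag{1}
$$
Here $L=D^\alpha_\theta$ is the Riesz–Feller operator. With the Fourier transform $\int e^{i\omega x}\phi(x)\,dx$, its symbol is
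$$
\psi(\omega)=-|\omega|^\alpha e^{i\,\mathrm{sgn}(\omega)\theta\pi/2},\qquad 1<\alpha\le2,\quad |\theta|\le 2-\alpha .
$$
For $\alpha=2$ it is $\partial_x^2$. For $\alpha<2$ it acts on $C_b^2(\mathbb R)$ by its usual singular integral.

The function $f\in C^\infty(\mathbb R)$ is bistable. After an affine change of $u$, this means that $f$ has exactly three zeros $0<a<1$ in $[0,1]$, and that $f'(0)<0$ and $f'(1)<0$. Thus $f<0$ on $(0,a)$ and $f>0$ on $(a,1)$. We allow $f'(a)=0$.

We write $u(t)=u(\cdot,t)$, and $\|\cdot\|$ is the supremum norm. A solution is *front-like* if $u(0)$ is continuous, $0\le u(0)\le1$, and
$$
\limsup_{x\to-\infty}u(x,0)<a<\liminf_{x\to+\infty}u(x,0).
$$

**Theorem 1** ([1, Theorem 1.1 of the arXiv version]).

1. *Existence.* There are $c\in\mathbb R$ and $U\in C_b^\infty(\mathbb R)$ with
$$-cU'=LU+f(U),\qquad U'>0,\qquad U(-\infty)=0,\quad U(+\infty)=1 .$$
2. *Global stability.* There is $\kappa=\kappa(\alpha,\theta,f)>0$ such that every front-like solution $u$ satisfies
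$$\|u(t)-U(\cdot-ct+\xi)\|\le Ke^{-\kappa t}\qquad(t\ge0)$$
for some $\xi$ and $K$ depending on $u(0)$.
3. *Uniqueness.* Suppose that $\tilde U(x-\tilde ct)$ solves (1), where $\tilde U:\mathbb R\to[0,1]$ is continuous, $\tilde U(-\infty)=0$ and $\tilde U(+\infty)=1$. Then $\tilde c=c$ and $\tilde U$ is a translate of $U$.

The class of profiles in part 3 is that of [1, Appendix A]. They need not be monotone.

### Previous work

For $\alpha=2$ the result is classical; see Fife and McLeod [7]. Chen [4] developed a general method for equations with a comparison principle, and Achleitner and Kuehn [1] adapted it to (1). Theirs is the only proof I know of all three assertions that allows $\theta\neq0$.

That proof has three separate parts.

- Existence rests on a bound for the width of a monotone solution, taken from [4] under the hypothesis $f'(a)>0$. It continues with uniform derivative estimates, a compactness argument and a sliding argument.
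- Uniqueness is a sliding argument.
- Stability uses a further family of barriers and then Chen's squeezing iteration. In [1, Appendix B] it is stated for data close to $0$ and $1$ at infinity, and the abstract of the journal version claims local stability.

For $\theta=0$, existence was also proved by Chmaj [5], by approximation, and by Gui and Zhao [8], by continuation. Global stability in that case is treated by Ma, Niu and Wang [10]. Bouin and Coville [2] prove existence for symmetric diffuse Lévy measures and unbalanced $f$ with $f'(a)>0$. Yagisita [13] and Fang and Zhao [6] give abstract existence theorems for monotone semiflows.

### What is new

The contribution is the proof, which makes two changes.

**A first-moment estimate bounds the width** (Section 3). For a monotone solution $v$ we use
$$
W(t)=\int_{\mathbb R}\min\{(1-a)v,\ a(1-v)\}\,dx .
$$
Reaction always decreases $W$ at a definite rate. Diffusion can compensate only if $v$ crosses the level $a$ steeply, and in that case the reaction term controls $W$ itself. This argument constructs no barriers and does not use $f'(a)>0$.

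**The contraction is proved before the wave is known to exist** (Sections 4 and 5). Applied to $v(t+1)$ and $v(t)$, it shows that suitable translates of $v(n)$ form a Cauchy sequence. Stability and uniqueness then take a few lines each. This removes the compactness argument, the time-uniform bounds on higher derivatives, both sliding arguments and the extra barriers.

The one pair of barriers that remains is that of Fife and McLeod [7], placed around a time-dependent solution as in [4]. Lemma 5 is a one-step form of Chen's squeezing argument; see also [12] for stability of fronts that are not traveling waves. The function $\rho$ in Section 3 is the quantile loss of statistics [9]. Bramson and Zeitouni [3] proved tightness for recursions of distribution functions with a different Lyapunov function.

## 2. Preliminaries

### The kernel

Let $G_t$ have Fourier transform $e^{t\psi}$, and put $G=G_1$. We use the following standard facts about strictly stable laws of index $\alpha>1$ [11, §§14, 25, 31].

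- The $G_t$ are probability densities, $G_s*G_t=G_{s+t}$, and $G_t(x)=t^{-1/\alpha}G(t^{-1/\alpha}x)$.
- A random variable $Y$ with density $G$ satisfies $\mathbb E|Y|<\infty$ and $\mathbb EY=0$.
- $L$ is the generator: $G_t*\phi-\phi=\int_0^tG_s*L\phi\,ds$ for $\phi\in C_b^2$.

We also need
$$
G\in C_b^\infty,\qquad G(\pm\infty)=0,\qquad G>0,\qquad G'\in L^1 .
$$
The first two properties follow from $|e^{\psi(\omega)}|=e^{-|\omega|^\alpha\cos(\theta\pi/2)}$. The same decay makes $G_{1/2}$ real analytic, hence positive almost everywhere, so $G=G_{1/2}*G_{1/2}>0$. Finally, $\omega e^{\psi(\omega)}\in H^1$, so $(1+|x|)G'\in L^2$ and $G'\in L^1$.

### Solutions

Let $w$ and $r$ be continuous and bounded on each strip $\mathbb R\times[0,T]$. We understand $\partial_tw=Lw+r$ in the sense of Duhamel's formula
$$
w(t)=e^{-\mu t}G_t*w(0)+\int_0^te^{-\mu(t-s)}G_{t-s}*(r+\mu w)(s)\,ds . \tag{2}
$$
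If this holds for one $\mu\in\mathbb R$, it holds for all, since each version is equivalent to $\frac d{ds}\,G_{t-s}*w(s)=G_{t-s}*r(s)$. Classical solutions, as considered in [1], satisfy (2). Conversely, (2) gives the equation pointwise when $\partial_xw$ and $\partial_x^2w$ are also continuous and bounded on strips.

A *supersolution* of (1) is a function with $\partial_tu=Lu+r$ and $r\ge f(u)$. A *subsolution* has $r\le f(u)$.

We change $f$ outside $[-1,2]$ so that it has compact support, and fix
$$\lambda>\|f'\| .$$
This is harmless. Solutions starting in $[0,1]$ stay there by the next lemma, whose proof needs a Lipschitz bound for $f$ only on the range of the functions compared.

Picard iteration in (2) gives a unique global solution for every datum in $C_b$. If the datum is in $C_b^\infty$, differentiating the iterates and using Gronwall's inequality bounds them in every $C_b^k$ on each strip. They then converge with all $x$-derivatives, and the solution is classical.

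Write $s_\pm=\max\{\pm s,0\}$.

**Lemma 2 (comparison).** If $w$ is a supersolution minus a subsolution, then
$$
w(t)\ge e^{-\lambda t}\,G_t*w(0)_+-e^{\lambda t}\,G_t*w(0)_- .
$$

*Proof.* We have $\partial_tw=Lw+bw+r$ with $|b|\le\lambda$ and $r\ge0$. By (2) with $\mu=\lambda$, the function $\tilde w=e^{\lambda t}w$ satisfies $\tilde w\ge Sw(0)+A\tilde w$, where
$$
(S\phi)(t)=G_t*\phi,\qquad (A\tilde w)(t)=\int_0^tG_{t-s}*\big((b+\lambda)\tilde w\big)(s)\,ds .
$$
The operator $A$ preserves order, and $A^n$ has norm at most $(2\lambda T)^n/n!$ on $\mathbb R\times[0,T]$. Iterating gives $\tilde w\ge\sum_{n\ge0}A^nSw(0)$. For $\phi\ge0$, induction gives
$$0\le(A^nS\phi)(t)\le\frac{(2\lambda t)^n}{n!}\,G_t*\phi .$$
For $\phi=w(0)_+$ keep only the term $n=0$. For $\phi=w(0)_-$ sum the upper bounds. ∎

In particular, solutions preserve order, and any two solutions satisfy
$$
(u-\tilde u)(t)\le e^{\lambda t}G_t*\big(u(0)-\tilde u(0)\big)_+,\qquad
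\|u(t)-\tilde u(t)\|\le e^{\lambda t}\|u(0)-\tilde u(0)\| . \tag{3}
$$

## 3. A monotone solution has bounded width

Let $v$ be the solution with $v(x,0)=\int_{-\infty}^xG$, and put $p=\partial_xv$. Apply Lemma 2 and (3) to the ordered solutions $v(\cdot+h,\cdot)\ge v$, divide by $h$, and let $h\downarrow0$. This gives
$$
e^{-\lambda s}\,G_s*p(t)\le p(t+s)\le e^{\lambda s}\,G_s*p(t). \tag{4}
$$
Comparing $v$ with the constants $0$ and $1$ in (3) gives
$$
v(-x,t)+1-v(x,t)\le e^{\lambda T}\,\mathbb P\big((1+T)^{1/\alpha}|Y|\ge x\big)\qquad(x\ge0,\ t\le T). \tag{5}
$$
The right side is integrable on $(0,\infty)$. Hence $p(t)$ is a positive probability density with finite first moment. By (4),
$$
p(t)\le M:=e^\lambda\|G\|\qquad(t\ge1).
$$
Define $z(t)$ by $v(z(t),t)=a$.

**Proposition 3.** $\displaystyle C_*:=\sup_{t\ge0}\int|x-z(t)|\,p(x,t)\,dx<\infty$.

*Proof.* Put $a_*=\min\{a,1-a\}$ and $\rho(x)=(1-a)x_++ax_-$. Define
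$$
\Psi(x,t)=(\rho*p(t))(x)=(1-a)\int_{-\infty}^xv(y,t)\,dy+a\int_x^\infty(1-v(y,t))\,dy .
$$
Since $\partial_x\Psi=v-a$, the minimum of $\Psi(t)$ is attained at $z(t)$. Its value is
$$
W(t)=\Psi(z(t),t)=\int\Phi(v(x,t))\,dx,\qquad \Phi(s)=\min\{(1-a)s,\ a(1-s)\}.
$$
By (5) and dominated convergence, $W$ is continuous. Since $\rho(x)\ge a_*|x|$, it suffices to bound $W$ on $[1,\infty)$. Fix $t\ge1$ and write $z=z(t)$.

*Step 1: a differential inequality.* Convolve Duhamel's formula for $\partial_tp=Lp+\partial_x(f(v))$ with $\rho$. Fubini's theorem applies because $|\partial_x(f(v))|\le\lambda p$ and first moments are bounded on bounded time intervals. We obtain
$$
\Psi(t+\tau)=G_\tau*\Psi(t)+\int_0^\tau G_{\tau-s}*F(t+s)\,ds,
$$
where
$$
F(x,t)=(1-a)\int_{-\infty}^xf(v(y,t))\,dy-a\int_x^\infty f(v(y,t))\,dy .
$$
By (5), $F$ is continuous and bounded on strips. With $k_\tau=G_\tau*\rho-\rho$, it follows that as $\tau\downarrow0$,
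$$
W(t+\tau)-W(t)\le\Psi(z,t+\tau)-\Psi(z,t)=(k_\tau*p(t))(z)+\tau F(z,t)+o(\tau).
$$

The function $f(v(t))$ is negative to the left of $z$ and positive to the right. Therefore
$$
F(z,t)\le-a_*B(t),\qquad B(t):=\int|f(v(x,t))|\,dx .
$$

Since $\rho$ is convex and $\mathbb EY=0$, Jensen's inequality gives $k_\tau\ge0$. So (4) yields
$$k_\tau*p(t)\le e^\lambda\,(k_\tau*G)*p(t-1).$$
By scaling, and because $\rho'(x-Y)=1-a-\mathbf 1_{Y>x}$ almost surely,
$$
\frac{(k_\tau*G)(x)}\tau=\mathbb E\,\frac{\rho(x-(1+\tau)^{1/\alpha}Y)-\rho(x-Y)}\tau
\ \longrightarrow\ H(x):=\frac1\alpha\int_x^\infty yG(y)\,dy .
$$
These quotients are bounded by $\mathbb E|Y|$, so we may pass to the limit in the convolution with $p(t-1)$. Writing $\dot W$ for the upper right Dini derivative, we conclude that
$$
\dot W(t)\le J(t)-a_*B(t),\qquad J(t):=e^\lambda\big(H*p(t-1)\big)(z). \tag{6}
$$
The function $H$ is bounded, and $H(\pm\infty)=0$ because $\mathbb EY=0$.

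*Step 2: $W$ decreases whenever it is large.* All constants below are independent of $t$. Since $p\le M$,
$$
a_*B(t)\ge\frac{a_*}M\int|f(v)|\,p\,dx=\frac{a_*}M\int_0^1|f(s)|\,ds=:2b_0>0 .
$$
Suppose that $\dot W(t)\ge0$. Then (6) gives
$$
2b_0\le a_*B(t)\le J(t)\le e^\lambda\|H\| . \tag{7}
$$
Since $H$ vanishes at infinity and $G$ is positive and continuous, there is $C_1>0$ such that
$$
e^\lambda H(x)\le b_0+C_1G(x+y)\qquad(x\in\mathbb R,\ |y|\le1).
$$
Convolve this with the probability density $p(t-1)$, evaluate at $z$, and use (4):
$$
2b_0\le J(t)\le b_0+C_1e^\lambda\,p(z+y,t)\qquad(|y|\le1).
$$
Thus $p(t)\ge m:=b_0e^{-\lambda}/C_1$ on $[z-1,z+1]$, and so $|v(t)-a|\ge m$ outside this interval.

On $\{s\in[0,1]:|s-a|\ge m\}$ we have $\Phi\le C_2|f|$ for some $C_2$, because the only zeros of $f$ there are the simple zeros $0$ and $1$. Using (7) again,
$$
W(t)\le2+C_2B(t)\le 2+C_2e^\lambda\|H\|/a_*=:C_3 .
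$$
Hence $\dot W(t)<0$ whenever $t\ge1$ and $W(t)>C_3$. As $W$ is continuous, $W\le\max\{W(1),C_3\}$ on $[1,\infty)$. ∎

**Corollary 4.**

(a) The density $p(t)$ has mass at least $\frac12$ on $\{|x-z(t)|\le2C_*\}$.

(b) $p(x,t+1)\to0$ as $|x-z(t)|\to\infty$, uniformly in $t\ge0$.

(c) For each $\delta\in(0,\frac12)$, the function $p$ has a positive lower bound on $\{(x,t):t\ge1,\ \delta\le v(x,t)\le1-\delta\}$.

*Proof.* Part (a) is Markov's inequality. For (b), if $|x-z(t)|\ge2R$, then (4) and Markov's inequality give
$$
p(x,t+1)\le e^\lambda\Big(\sup_{|y|\ge R}G(y)+\|G\|\,C_*/R\Big).
$$
For (c), note that (4) gives
$$\int|y-z(t)|\,p(y,t+1)\,dy\le C':=e^\lambda(C_*+\mathbb E|Y|).$$
If $\delta\le v(x,t+1)\le1-\delta$, then $p(t+1)$ has mass at least $\delta$ on each side of $x$. Hence $|x-z(t)|\le C'/\delta$. By (4) and (a),
$$
p(x,t+1)\ge\tfrac12e^{-\lambda}\min\{G(y):|y|\le C'/\delta+2C_*\}>0. \qquad ∎
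$$

## 4. Every front-like solution approaches a translate of $v$

Choose $\beta>0$ and $\delta_0\in(0,\frac12)$ such that $f'\le-\beta$ within distance $2\delta_0$ of $0$ and of $1$. By Corollary 4(c), we can fix $\sigma>0$ with
$$
\sigma\beta\,p(x,t)\ge\lambda+\beta\qquad\text{whenever } t\ge1\text{ and }\delta_0\le v(x,t)\le1-\delta_0 . \tag{8}
$$

A *bracket* for a solution $u$ at time $t\ge1$ is a triple $(\xi,h,\delta)$ with $\xi\in\mathbb R$, $h\ge0$ and $0\le\delta\le\delta_0$ such that
$$
v(x+\xi,t)-\delta\le u(x,t)\le v(x+\xi+h,t)+\delta\qquad(x\in\mathbb R).
$$
Its *size* is $d=h+4\sigma\delta$.

**Lemma 5 (contraction).** For every $D>0$ there is $q(D)\in(0,1)$ with the following property. If a solution has a bracket $(\xi,h,\delta)$ of size $d\le D$ at a time $t\ge1$, then at time $t+1$ it has a bracket $(\xi',h',\delta')$ of size at most $q(D)\,d$, with $|\xi'-\xi|\le d$.

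*Proof.* Translating the solution $u$, we may assume $\xi=0$.

*The barriers.* For $s\ge0$ put $\ell(s)=\sigma\delta(1-e^{-\beta s})$ and
$$
u^-(x,s)=v(x-\ell(s),t+s)-\delta e^{-\beta s},\qquad
u^+(x,s)=v(x+h+\ell(s),t+s)+\delta e^{-\beta s}.
$$
By the mean value theorem,
$$
\pm\big(\partial_su^\pm-Lu^\pm-f(u^\pm)\big)=\delta e^{-\beta s}\big(\sigma\beta p-\beta-f'(\zeta)\big),\qquad|\zeta-v|\le\delta_0,
$$
where $v$ and $p$ are evaluated at the shifted point. If $\delta_0\le v\le1-\delta_0$, the right side is nonnegative by (8). Otherwise it is nonnegative because $f'(\zeta)\le-\beta$. So $u^-$ is a subsolution and $u^+$ is a supersolution. By Lemma 2, both gaps
$$
g^-(s)=u(t+s)-u^-(s),\qquad g^+(s)=u^+(s)-u(t+s)
$$
are nonnegative.

*One gap is at least a fixed multiple of $h$ near the front.* Put $\varepsilon=1/(8\sigma)$. By Corollary 4(b), there is $R\ge2C_*$, independent of $t$, such that $p(x,t+1)\le\varepsilon$ for $|x-z(t)|\ge R$. Let $I=\{|x-z(t)|\le R+D\}$. Since $h\le D$, Corollary 4(a) gives
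$$
\int_I\big(g^-(0)+g^+(0)\big)\,dx\ge\int_0^h\!\!\int_Ip(x+y,t)\,dx\,dy\ge\frac h2 .
$$
So one of the two initial gaps has integral at least $h/4$ over $I$. By Lemma 2,
$$
g^-(1)\ge\eta h\mathbf 1_I\quad\text{or}\quad g^+(1)\ge\eta h\mathbf 1_I,
\qquad\eta:=\tfrac14e^{-\lambda}\min_{|y|\le2(R+D)}G(y)>0. \tag{9}
$$

*Move the corresponding barrier inward.* Write $\ell=\ell(1)$ and set
$$
\gamma=\min\Big\{1,\ \frac\eta M,\ \frac{(1-e^{-\beta})\delta_0}{\varepsilon D}\Big\}.
$$
For $y\in[-\ell,h+\ell]\subset[-D,D]$ we have $p(x+y,t+1)\le M\mathbf 1_I(x)+\varepsilon$. Changing $y$ by $\gamma h$ within this range therefore changes $v(x+y,t+1)$ by at most $\eta h\mathbf 1_I(x)+\varepsilon\gamma h$. Put
$$
h'=(1-\gamma)h+2\ell,\qquad\delta'=e^{-\beta}\delta+\varepsilon\gamma h\le\delta_0 .
$$
The two alternatives in (9) give, respectively, for all $x$,
$$
u(x,t+1)\ge v(x-\ell+\gamma h,t+1)-\delta'
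\quad\text{or}\quad
u(x,t+1)\le v(x+h+\ell-\gamma h,t+1)+\delta' .
$$
On the other side we keep the bound given by the other barrier. This yields a bracket $(\xi',h',\delta')$ with $\xi'=-\ell+\gamma h$ or $\xi'=-\ell$, so $|\xi'|\le d$. Its size is
$$
h'+4\sigma\delta'=\Big(1-\frac\gamma2\Big)h+\frac{1+e^{-\beta}}2\cdot4\sigma\delta .
$$
Take $q(D)=\max\{1-\gamma/2,\ (1+e^{-\beta})/2\}$. ∎

Define $\kappa=-\log q(1)>0$. It depends only on $\alpha$, $\theta$ and $f$.

**Proposition 6.** For every front-like solution $u$ there are $\xi$ and $K$ such that
$$
\|u(t)-v(\cdot+\xi,t)\|\le Ke^{-\kappa t}\qquad(t\ge0).
$$

*Proof.* We first find a bracket. Choose $y_0$ with $\limsup_{x\to-\infty}u(x,0)<y_0<a$. The solution of $y'=f(y)$, $y(0)=y_0$, is a spatially constant solution of (1) and tends to $0$. By (3) and dominated convergence, for each fixed $t$,
$$
u(x,t)-y(t)\le e^{\lambda t}\big(G_t*(u(0)-y_0)_+\big)(x)\longrightarrow0\qquad(x\to-\infty).
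$$
The same argument at $+\infty$ bounds $u$ from below by a spatially constant solution tending to $1$. Hence, for some $T\ge1$,
$$
\limsup_{x\to-\infty}u(x,T)<\delta_0,\qquad\liminf_{x\to+\infty}u(x,T)>1-\delta_0 .
$$
Since $0\le u\le1$, the triple $(-N,2N,\delta_0)$ is a bracket at time $T$ for large $N$.

Lemma 5 now gives brackets $(\xi_n,h_n,\delta_n)$ at the times $T+n$, with sizes $d_n$. We use it with $D=d_0$ until $d_n\le1$, which takes finitely many steps, and with $D=1$ afterwards. Thus $d_n=O(e^{-\kappa n})$.

Since $|\xi_{n+1}-\xi_n|\le d_n$, the $\xi_n$ converge to some $\xi$, with $|\xi_n-\xi|=O(e^{-\kappa n})$. Therefore
$$
\|u(T+n)-v(\cdot+\xi,T+n)\|\le M\big(|\xi_n-\xi|+h_n\big)+\delta_n=O(e^{-\kappa n}).
$$
Estimate (3) covers the intermediate times. For $t\le T$ the norm is at most $1$. ∎

## 5. Proof of Theorem 1

**Existence.** For each $s\ge0$, the solution $t\mapsto v(t+s)$ is front-like. By Proposition 6 there are $\chi(s)\in\mathbb R$ and $K_s$ with
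$$
\|v(\cdot,t+s)-v(\cdot-\chi(s),t)\|\le K_se^{-\kappa t}\qquad(t\ge0). \tag{10}
$$
Put $c=\chi(1)$ and $V_n=v(\cdot+cn,n)$. Taking $s=1$ and $t=n$ in (10) gives
$$
\|V_{n+1}-V_n\|\le K_1e^{-\kappa n}.
$$
So $V_n$ converges uniformly on $\mathbb R$. Its limit $U$ is continuous and nondecreasing, with $U(-\infty)=0$ and $U(+\infty)=1$.

Let $Q_s$ be the time-$s$ solution map of (1). It commutes with translations and is continuous by (3). Using (10),
$$
Q_sU=\lim_{n\to\infty}v(\cdot+cn,n+s)=\lim_{n\to\infty}V_n(\cdot-\chi(s))=U(\cdot-\chi(s)).
$$
Distinct shifts give distinct translates of $U$, so $Q_{s+s'}=Q_sQ_{s'}$ implies that $\chi$ is additive. Hence $(Q_sU)(x)=U(x-cs)$ for rational $s\ge0$. Both sides are continuous in $s$, so the identity holds for all $s\ge0$. Thus $U(x-ct)$ solves (1).

It remains to show that $U$ is smooth and $U'>0$. Write (2) for this solution with $\mu=\lambda$, evaluate at $x+ct$, and let $t\to\infty$. The result is
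$$
U=\Gamma*\big(f(U)+\lambda U\big),\qquad\Gamma=\int_0^\infty e^{-\lambda s}G_s(\cdot+cs)\,ds>0 .
$$
Since $\|G_s'\|_{L^1}=s^{-1/\alpha}\|G'\|_{L^1}$ and $\alpha>1$, we have $\Gamma\in W^{1,1}$. Convolution with $\Gamma$ therefore maps $C_b^k$ into $C_b^{k+1}$. By induction $U\in C_b^\infty$, so $-cU'=LU+f(U)$ holds pointwise. Finally,
$$
U'=\Gamma*\big((f'(U)+\lambda)U'\big)>0,
$$
because $f'+\lambda>0$, $U'\ge0$ and $U'\not\equiv0$.

**Global stability.** Apply Proposition 6 to $u$ and to the front-like solution $U(x-ct)$, obtaining shifts $\xi_1$ and $\xi_2$. The triangle inequality gives part 2 with $\xi=\xi_1-\xi_2$.

**Uniqueness.** The solution $\tilde U(x-\tilde ct)$ is front-like. By part 2, for some $\xi$,
$$
\|\tilde U-U(\cdot+(\tilde c-c)t+\xi)\|\longrightarrow0\qquad(t\to\infty).
$$
If $\tilde c\ne c$, this forces $\tilde U\equiv0$ or $\tilde U\equiv1$, contrary to its limits. So $\tilde c=c$ and $\tilde U=U(\cdot+\xi)$. ∎
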